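\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\area}{{\rm area}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Bers' constants for punctured spheres via shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Balacheff and Parlier that Bers' constants for spheres with $n$ cusps grow at most like $\sqrt n$. It yields a pants decomposition all of whose geodesics are shorter than $4\sqrt{\pi(n-2)}$, which also improves the known constant. The square root bound for hyperelliptic surfaces is then deduced from the Schwarz--Pick lemma.
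\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface of genus $g$ with $n$ cusps can be cut into three-holed spheres along disjoint simple closed geodesics. Bers \cite{Bers} proved that the lengths of these geodesics can be kept below a bound depending on $g$ and $n$ alone. The best such bound is Bers' constant $\BB_{g,n}$. Buser \cite[Chapter 5]{Buser} obtained linear upper bounds and square root lower bounds, and predicted that the latter give the true order of growth.

\begin{conjecture}[Buser]
There is a universal constant $C$ such that $\BB_{g,n}\leq C\sqrt{g+n}$.
\end{conjecture}

For closed surfaces the known upper bounds are still linear in the genus (see \cite{ParlierFull} for a recent account). The case of genus zero was settled by Balacheff and Parlier \cite{BP}, who proved that
$$
\BB_{0,n}\leq 30\sqrt{2\pi(n-2)}\qquad (n\geq 4)
$$
and showed by examples that the order of growth is optimal. They also proved the conjecture for hyperelliptic surfaces.

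Their proof is by divide and conquer. Besicovitch's lemma gives a short geodesic with a quarter of the cusps on each side. The two sides are capped off and decomposed by induction, and a surgery lemma with several cases then modifies the two decompositions so that they contain the geodesic. Lengths increase at each level of the recursion, which is started by comparing spheres with at most $63$ cusps to closed surfaces and quoting Buser's linear bound. The other proofs we know of first slice the whole sphere by short curves. Balacheff, Parlier and Sabourau \cite[Proposition 6.3]{BPS} use the diastolic inequality of \cite{BS}. Balacheff \cite{Balacheff}, improving on Liokumovich \cite{Liokumovich}, maps any Riemannian sphere to a tree with short fibers, by nested inductions on area and perimeter. This gives the best earlier bound we are aware of, about $7.6\sqrt{\area}$.

The goal of this article is to give a direct proof, which produces the bound (theorem \ref{th:sphere})
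$$
\BB_{0,n}\leq 4\sqrt{\pi(n-2)}=\sqrt{8\,\area}.
$$
We fix the threshold $L=\sqrt{8\,\area}$ once and for all, and repeat a single move. A curve shorter than $L$ is pushed parallel to itself until it either nearly touches itself or reaches length $L$. In both cases it acquires a shortcut, which splits it into two curves that are again shorter than $L$. Since the pushed curve is concave, both new curves surround cusps, so we have cut off a pair of pants. No loss accumulates. Hence the cuts need not be balanced, no curve is ever modified once it is chosen, and small values of $n$ need no separate treatment.

The ingredients are not new. Growing a collar until it touches itself is the classical method for Bers' theorem \cite[Chapter 5]{Buser}. Finding shortcuts with Besicovitch's lemma \cite{Besicovitch} is done in \cite{Papasoglu,BP,LNR,Balacheff}. The closest induction is Parlier's proof of a linear bound \cite{ParlierShorter}, where the boundary is raised to a fixed threshold by deforming the metric, and a pair of pants is then removed. In graph theory, the proof of the planar separator theorem by Alon, Seymour and Thomas \cite{AST} likewise pushes a cycle to a threshold length and then looks for shortcuts. What we add is the observation that these ideas fit together with no loss: concavity makes every shortcut of a parallel curve topologically useful.

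Section \ref{sec:prelim} fixes notation. The two lemmas we need are proved in section \ref{sec:lemmas}, and the bound for punctured spheres in section \ref{sec:spheres}. Section \ref{sec:hyper}, which is not needed for the main theorem, deduces the bound for hyperelliptic surfaces (theorem \ref{th:hyper}).

\section{Notations and preliminaries}\label{sec:prelim}

In sections \ref{sec:prelim} to \ref{sec:spheres}, $S$ is a complete hyperbolic sphere with $n\geq 4$ cusps, so that $\area(S)=2\pi(n-2)$. We write $\ell(c)$ for the length of a curve $c$. The length of a pants decomposition is that of its longest geodesic.

We use the following standard facts \cite[Chapter 1]{Buser}. A simple closed curve which bounds neither a disk nor a once-punctured disk is isotopic to a simple closed geodesic, and this geodesic is no longer than the curve. A family of disjoint, pairwise non-isotopic curves of this kind is isotopic to the family of their geodesics.

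A {\it cusped disk} $D\subset S$ is the closure of one of the two sides of a smooth simple closed curve. It becomes a closed disk when its cusps are filled in. We denote by $d_D$ the distance measured along paths in $D$, and by $d_{\partial D}$ the distance measured along $\partial D$.

\begin{definition}
A {\it shortcut} of $D$ is a piecewise smooth simple arc $c\subset D$ which meets $\partial D$ only at its endpoints $p\neq q$, and satisfies $\ell(c)<d_{\partial D}(p,q)$.
\end{definition}

A shortcut cuts $D$ into two pieces, and each has perimeter less than $\ell(\partial D)$. If $d_D(p,q)<d_{\partial D}(p,q)$ for some $p,q\in\partial D$, then $D$ has a shortcut: take a nearly shortest simple arc from $p$ to $q$ and push its interior slightly off the boundary.

\medskip

We now describe parallel curves. Let $D$ be a cusped disk whose boundary $\gamma$ is either a geodesic, or a horocycle around a cusp that lies outside $D$. Fix a lift of $\gamma$ to $\Hyp^2$, parametrized by arc length $s$, and let $r$ be the signed distance to it, positive on the side of $D$. In the coordinates $(r,s)\in\R^2$, the metric of $\Hyp^2$ is
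\begin{equation}\label{eq:metric}
dr^2+f(r)^2ds^2,\qquad\text{with } f(r)=\cosh r \text{ or } f(r)=e^r \text{ respectively.}
\end{equation}
All that matters is that $f(0)=1$ and that $f$ increases on $[0,\infty)$.

The line $\{r=t\}$ projects to a closed curve $\gamma_t$ of length $f(t)\,\ell(\gamma)$. For small $t>0$, the curves $\gamma_r$ with $0\leq r\leq t$ foliate an embedded collar of $\gamma$ in $D$. Let $w$ be the supremum of such $t$. It is finite because the area is finite. At width $w$ the collar touches itself, and since the part $0\leq r<w$ is open in $D$, the contact is between two points of $\gamma_w$. In other words, there are points $x\neq y$ of $\gamma$ such that the segments of length $w$ entering $D$ orthogonally at $x$ and $y$ have the same endpoint. For $0\leq t<w$ we let $D_t\subset D$ be the cusped disk bounded by $\gamma_t$.

\section{Main lemmas}\label{sec:lemmas}

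The first lemma is a standard variant of Besicovitch's lemma \cite{Besicovitch}. We include the proof.

\begin{lemma}\label{lem:besicovitch}
A cusped disk $D$ with $\ell(\partial D)^2>8\,\area(D)$ has a shortcut.
\end{lemma}

\begin{proof}
Suppose it has none, so that $d_D=d_{\partial D}$ on $\partial D$. Write $\ell(\partial D)=4m$, choose $p,q\in\partial D$ at distance $m$, and define $F:D\to\R^2$ by
$$
F(z)=\big(\min\{d_D(z,p),2m\},\ \min\{d_D(z,q),2m\}\big).
$$
Then $F$ maps $\partial D$ homeomorphically onto the boundary of the square $Q$ with vertices $(0,m)$, $(m,0)$, $(2m,m)$, $(m,2m)$. Far out in the cusps, $F$ takes the constant value $(2m,2m)\notin Q$. So $F$ extends continuously to the filled-in disk, and $F(D)\supset Q$ by the winding number argument. Both coordinates of $F$ are $1$-Lipschitz, so its Jacobian has absolute value at most $1$ almost everywhere. The area formula gives
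$$
\area(D)\geq \area(Q)=2m^2=\ell(\partial D)^2/8,
$$
a contradiction.
\end{proof}

The second lemma is the move described in the introduction. Set
$$
L=\sqrt{8\,\area(S)}=4\sqrt{\pi(n-2)}.
$$

\begin{lemma}\label{lem:split}
Let $D$ be a cusped disk whose boundary $\gamma$ is a geodesic, or a horocycle around a cusp outside $D$. If $\ell(\gamma)<L$, then $D$ contains two disjoint simple closed curves of length less than $L$ which bound a pair of pants together with $\gamma$, and each of which surrounds at least one cusp of $D$.
\end{lemma}

\begin{proof}
We first find $t<w$ such that $\ell(\gamma_t)\leq L$ and $D_t$ has a shortcut $c$.

If $\ell(\gamma_w)>L$, choose $t<w$ with $\ell(\gamma_t)=L$. As $\area(D_t)<\area(S)=L^2/8$, lemma \ref{lem:besicovitch} provides the shortcut.

If $\ell(\gamma_w)\leq L$, consider the two orthogonal segments from $x$ and $y$ which meet at width $w$. Their parts in $D_t$ form an arc of length $2(w-t)$. The distance along $\gamma_t$ between its endpoints is $f(t)\,d_{\partial D}(x,y)\geq d_{\partial D}(x,y)>0$. So this arc is a shortcut when $t$ is close to $w$.

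Next we check that both pieces of $D_t\setminus c$ contain a cusp. If one does not, then $c$ is homotopic with fixed endpoints to an arc $a$ of $\gamma_t$. Lift $a$ to the line $\{r=t\}$, and lift $c$ to an arc with the same endpoints. Since $c$ lies in $D_t$ and meets $\gamma_t$ only at its ends, its lift stays in $\{r\geq t\}$, where $f(r)\geq f(t)$. By \eqref{eq:metric},
$$
\ell(c)\geq\int_c f(r)\,|ds|\geq f(t)\,\Big|\int_c ds\Big|=\ell(a),
$$
which is impossible for a shortcut.

Finally, both pieces have perimeter less than $\ell(\gamma_t)\leq L$. Push their boundaries slightly into their interiors. This gives two disjoint simple closed curves, still shorter than $L$. The region between them and $\gamma$ is a disk with two holes and no cusps.
\end{proof}

\section{Bers' constants for punctured spheres}\label{sec:spheres}

\begin{theorem}\label{th:sphere}
Every hyperbolic sphere $S$ with $n\geq4$ cusps has a pants decomposition of length less than $\sqrt{8\,\area(S)}$. In particular,
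$$
\BB_{0,n}\leq 4\sqrt{\pi(n-2)}<30\sqrt{2\pi(n-2)}.
$$
\end{theorem}

\begin{proof}
Take an embedded horocycle of length less than $L$ around one of the cusps, and apply lemma \ref{lem:split} to the side containing the other cusps. If one of the two resulting curves surrounds a single cusp, replace it by that cusp. Otherwise it has at least two cusps on each side, and we replace it by its geodesic. This cuts off from $S$ a pair of pants bounded by cusps and geodesics. What remains is at most two cusped disks, each bounded by a geodesic shorter than $L$.

Now apply lemma \ref{lem:split} in the same way to each remaining disk. Every application removes a pair of pants from the disk and leaves at most two disks, each with fewer cusps and again bounded by a geodesic shorter than $L$. The process therefore stops, and when it does $S$ is decomposed into pants.
\end{proof}

\begin{remark}
The induction depends on the genus being zero. A shortcut then separates, so every piece again has a single boundary curve. In positive genus an arc may fail to separate, and the boundary curves of a piece accumulate.
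\end{remark}

\section{Bers' constants for hyperelliptic surfaces}\label{sec:hyper}

Let $\BB_g^{hyp}$ be the analogue of $\BB_{g,0}$ for closed hyperelliptic surfaces. It is shown in \cite{BP} that $\BB^{hyp}_g<40\ln(6\pi)\sqrt{2(g-1)}+12$, by running the induction again for spheres with cone points and lifting the result. We keep the lifting, but the second induction can be replaced by the Schwarz--Pick lemma in the following form \cite{Ahlfors}: {\it on a hyperbolic Riemann surface, every conformal metric of curvature $-1$, complete or not, is pointwise at most the complete one.}

\begin{theorem}\label{th:hyper}
For $g\geq 2$,
$$
\BB_g^{hyp}\leq 8\sqrt{2\pi g}+1.
$$
\end{theorem}

\begin{proof}
Let $X$ be hyperelliptic of genus $g$, with involution $\sigma$, and let $Y$ be $X$ minus the $2g+2$ fixed points of $\sigma$. Give $Y$ and $S=Y/\sigma$ the complete hyperbolic metrics of their conformal classes. Then $S$ is a sphere with $2g+2$ cusps and $Y\to S$ is a locally isometric double cover. By theorem \ref{th:sphere}, $S$ has a pants decomposition $\PP$ of length less than $L=4\sqrt{2\pi g}$. Its preimage consists of disjoint simple closed geodesics of $Y$ shorter than $2L$. We complete it to a pants decomposition of $Y$.

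Let $P$ be a pair of pants of $\PP$. If the cover is trivial over $P$, the preimage of $P$ is two pairs of pants. Otherwise exactly two of the three boundary loops of $P$ fail to lift to closed loops, and the preimage is a four-holed sphere. Represent these two by simple loops $\alpha,\beta$ which meet only at their base point, oriented so that $\alpha\beta$ represents the third. The lifts of $\alpha$ and $\beta$ starting at a point $v$ both end at $\sigma(v)$ and are otherwise disjoint. Together they form a simple closed curve which lifts $\alpha\beta^{-1}$. In the free group $\pi_1(P)$, the element $\alpha\beta^{-1}$ is not conjugate to a power of $\alpha$, $\beta$ or $\alpha\beta$. So this curve cuts the four-holed sphere into two pairs of pants.

Let $\lambda$ be the length of its geodesic. In ${\rm SL}_2(\R)$ we have $\tr \alpha\beta^{-1}=\tr \alpha\ \tr \beta-\tr \alpha\beta$, and an element of translation length $l\geq0$ has trace $\pm2\cosh\frac l2$. Hence
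$$
\cosh\tfrac\lambda2\leq 2\cosh^2\tfrac L2+\cosh\tfrac L2=\cosh L+1+\cosh\tfrac L2\leq\cosh L+\tfrac12\sinh L\leq\cosh\big(L+\tfrac12\big),
$$
where we used $\sinh\frac L2\geq2$. Thus $Y$ has a pants decomposition of length at most $2L+1$.

By the Schwarz--Pick lemma, these curves also have length at most $2L+1$ in the metric of $X$. They cut $X$ into spheres with at most three holes. Discarding the contractible curves caps some holes with disks, and leaves only annuli and pairs of pants. Keeping one curve in each isotopy class removes the annuli. The geodesics of the remaining curves form the required pants decomposition of $X$.
\end{proof}

\begin{remark}
The same comparison applies to a hyperbolic sphere with $n\geq4$ cone points. The complement of the cone points is conformally a sphere with $n$ punctures, and the cone metric on it is at most the complete one. By theorem \ref{th:sphere}, it is cut into pants by curves shorter than $4\sqrt{\pi(n-2)}$ in the cone metric.
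\end{remark}

\end{document}
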